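\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{FACT}[TEO]{Fact}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{EX}[TEO]{Example}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Co{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\J{\mathcal J}
\newcommand\hP{\hat\Pi}
\newcommand\hG{\hat G}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Proof{\noindent{\bf Proof.} }
\newcommand\QED{\hfill Q.E.D.\medskip}

\begin{document}
\title{Real Hyperelliptic Manifolds and the Components of their Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Frediani proved that the real hyperelliptic surfaces with a given orbifold fundamental group are all diffeomorphic and form a connected moduli space. We treat the same problem in every dimension $n$.

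The differentiable type is still determined, and we describe the components of the moduli space in terms of the group. Our main result is that their largest possible number is $1,1,2$ for $n=1,2,3$, and exactly $2^{n-1}$ for every $n\geq 4$. For large $n$ this number is attained by real structures on a single projective manifold.

Finally, we extend the connectedness theorem, for a fixed oriented topological type, to all real K\"ahler surfaces of Kodaira dimension $0$ or $1$ with $\chi(\mathcal O)=0$, minimal or not.
\end{abstract}
\maketitle

\section*{Introduction}

This paper has two aims: to find what the connectedness theorem for real hyperelliptic surfaces becomes in arbitrary dimension, and to enlarge the class of surfaces for which it holds.

By a real variety we mean a compact complex manifold $X$ together with an antiholomorphic involution $\sigma$. The lifts of the identity and of $\sigma$ to the universal cover form the orbifold fundamental group $\hP$. We always regard it as equipped with the exact sequence
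$$1\to \Pi=\pi_1(X)\to\hP\stackrel{\varepsilon}{\to}\{\pm1\}\to1 .$$
Deformation equivalence is generated by isomorphisms and by smooth paths of complex structures for which $\sigma$ stays antiholomorphic. Its classes are what we call the components of the moduli space.

In \cite{CF} Catanese and Frediani show that, for a real hyperelliptic surface, $\hP$ determines both the differentiable type and the deformation class. For real varieties which are $K(\pi,1)$'s they ask (see also \cite{Ca}, Questions 2 and 3):
\begin{itemize}
\item Is the differentiable type a function of $\hP$?
\item For which $\hP$ is there only one deformation class?
\end{itemize}

We answer these questions for the quotients of complex tori by free actions of finite groups, that is, for tori and hyperelliptic manifolds. We call these manifolds \emph{flat}. They are exactly the compact K\"ahler $K(\pi,1)$'s with virtually abelian fundamental group (\cite{CC}, Theorem 1). Let $c(\hP)$ be the number of deformation classes of flat real varieties with orbifold fundamental group $\hP$.

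\begin{TEO}\label{A}
Let $(X,\sigma)$ be a flat real variety of dimension $n$. Among flat real varieties, its differentiable type is determined by $\hP$. The deformation classes with group $\hP$ correspond bijectively to the orbits of $\operatorname{Aut}(\hP,\varepsilon)$ on the set of connected components of
$$\Omega=\{\omega\in H^2(\Pi,\R)\ |\ \sigma^*\omega=-\omega,\ \omega^n\neq0\}.$$
\end{TEO}

The first assertion is a direct application of Bieberbach's theorem. The second is the starting point for our main result.

\begin{TEO}\label{B}
The maximum of $c(\hP)$ over all flat real varieties of dimension $n$ is
$$\begin{array}{|c|c|c|c|c|}\hline
n&1&2&3&n\geq4\\ \hline
\max c(\hP)&1&1&2&2^{n-1}\\ \hline\end{array}$$
\end{TEO}

The columns $n\leq2$ are known: they consist of the theorem of \cite{CF} and of the case of real tori (see \cite{Ca}). One could suspect that the many components in higher dimension only reflect a disconnected complex moduli space. This is not so.

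\begin{TEO}\label{C}
For every sufficiently large $n$ there is a projective hyperelliptic manifold of dimension $n$ carrying $2^{n-1}$ real structures which are conjugate by diffeomorphisms and pairwise not deformation equivalent.
\end{TEO}

By Theorem \ref{B} no larger number is possible. We do not determine from which $n$ on Theorem \ref{C} holds. Inside one complex deformation class, however, connectedness fails as soon as $n=3$. The example is simple enough to be given here.

\begin{EX}\label{five}
Let $\zeta=e^{2\pi i/5}$ and $E=\Co/\Z[i]$. Let $A=\Co^2/\Z[\zeta]$, where $\zeta$ acts with eigenvalues $\zeta,\zeta^2$. For $m=1,2$ let $X_m$ be the quotient of $E\times A$ by $(z,w)\mapsto(z+mi/5,\zeta w)$, with the real structure given by complex conjugation.

The Galois automorphism $\zeta\mapsto\zeta^3$ induces an equivariant diffeomorphism $X_1\to X_2$. As complex manifolds $X_1$ and $X_2$ are deformation equivalent, because elliptic curves with a point of order $5$ form a connected family.

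The Albanese curve has a primitive anti-invariant loop, unique up to sign. The monodromy along it acts on the tangent space of the fibre with eigenvalues $\{\zeta,\zeta^2\}^{\pm1}$ for $X_1$ and $\{\zeta,\zeta^3\}^{\pm1}$ for $X_2$. These are constant in real families (cf. Proposition \ref{mod}), so the two real threefolds are not deformation equivalent.
\end{EX}

Let us return to surfaces. The theorem of \cite{CF} is a case of Kharlamov's conjecture that the differentiable type of a real K\"ahler surface of Kodaira dimension at most $1$ determines its deformation class. We prove the following further cases.

\begin{TEO}\label{D}
Let $(S,\sigma)$, $(S',\sigma')$ be real K\"ahler surfaces, not necessarily minimal, of Kodaira dimension $0$ or $1$ and with $\chi(\mathcal O)=0$. They are deformation equivalent if and only if there is an orientation preserving equivariant homeomorphism between them. The condition on orientations may be omitted, except possibly when $S$ is minimal of Kodaira dimension $1$.
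\end{TEO}

The earlier work closest to Theorem \ref{A} is its complex analogue, due to Catanese and Corvaja \cite{CC}, who describe the components of the Teichm\"uller space of a hyperelliptic manifold by means of Hodge types. Over the reals, the method of \cite{CF} has been applied to tori \cite{Ca}, to Kodaira surfaces \cite{Fr} and to some torus bundles \cite{CF2}. Diffeomorphic real structures which are not deformation equivalent were found on Campedelli surfaces by Kharlamov and Kulikov \cite{KK}. Conjugating some factors of a product, as we do in Theorem \ref{C}, is a device familiar from varieties isogenous to a product \cite{Ca2}. As for Theorem \ref{D}, the results in Kodaira dimension $0$ surveyed in \cite{Kh} concern minimal surfaces, while the study of real elliptic surfaces in \cite{DIK2} leaves aside isotrivial fibrations and multiple fibres.

The plan is the following.

Section 1 reduces the problem to linear algebra and proves Theorem \ref{A}.

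Section 2 gives the bound $2^{n-1}$, and section 3 improves it to $2$ for threefolds.

Section 4 contains the examples which complete Theorems \ref{B} and \ref{C}.

Section 5 treats surfaces.

\section{Basics on flat real varieties}

Let $(X,\sigma)$ be flat. Holomorphic and antiholomorphic automorphisms of a torus are affine, so $\hP$ is a crystallographic group acting on the universal cover $V\cong\R^{2n}$. Let $\Lambda$ be its lattice of translations, and let $G=\Pi/\Lambda\subset\hG=\hP/\Lambda$ be the groups of linear parts. Put
$$\J=\{J\in \operatorname{End}(V)\ |\ J^2=-1,\ gJ=\varepsilon(g)Jg\ \text{ for all } g\in\hG\}.$$
Each $J\in\J$ makes $V/\Pi$ into a flat real variety. Let $N$ be the group of affine maps of $V$ which normalize both $\hP$ and $\Pi$. It acts on $\J$.

By Bieberbach's theorem (see \cite{Ch}), every isomorphism between crystallographic groups is conjugation by an affine map. This proves the first assertion of Theorem \ref{A}, and shows that $N$ maps onto $\operatorname{Aut}(\hP,\varepsilon)$.

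\begin{PROP}\label{mod}
The isomorphism classes of flat real varieties with group $\hP$ form the set $\J/N$, and their deformation classes form the set $\pi_0(\J)/N$.
\end{PROP}

\Proof The first statement follows from Bieberbach's theorem, and a path in $\J$ is a deformation. Conversely, lift a deformation of $(X,\sigma)$ to the cover $V/\Lambda$. Being a complex torus is an open condition. It is also closed, by Catanese's theorem that a manifold is a torus if tori accumulate at the centre of its Kuranishi family (\cite{Ca}, section 4). So all the covers are tori, and the complex structures which they induce on $H_1(V/\Lambda,\R)=V$ form a path in $\J$.
\QED

\noindent{\bf Proof of Theorem \ref{A}.} The set $\Omega$ consists of the nondegenerate alternating forms on $V$ with $g^*\omega=\varepsilon(g)\omega$ for all $g\in\hG$. Fix a $\hG$-invariant scalar product $b$. To $\omega=b(A\cdot,\cdot)\in\Omega$ associate $J_b(\omega)=A(-A^2)^{-1/2}\in\J$. To $J\in\J$ associate the K\"ahler form $\omega_J=b(J\cdot,\cdot)-b(\cdot,J\cdot)\in\Omega$.

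We have $J=J_{b'}(\omega_J)$ for $b'=\omega_J(\cdot,J\cdot)$, and $b'$ is joined to $b$ by a segment. On the other hand $\omega$ and $\omega_{J_b(\omega)}$ are K\"ahler forms for the same complex structure, so the segment joining them lies in $\Omega$. We obtain a bijection $\pi_0(\J)\to\pi_0(\Omega)$. It sends $J$ to the component containing its anti-invariant K\"ahler forms, hence it is $N$-equivariant. We conclude by Proposition \ref{mod}.
\QED

\section{The compatible complex structures}

\begin{DEF}
A \emph{block} of $V$ is a nonzero subspace which is the sum of the isotypic components of $W$ and of $W\otimes\varepsilon$, for some irreducible real representation $W$ of $\hG$.
\end{DEF}

Every $J\in\J$ preserves every block $U$, so that $\J=\prod_U\J(U)$. The group $N$ permutes the blocks. Let $t(U)$ be the number of components of $\J(U)$, and $f(U)$ the number of those preserved by $J\mapsto-J$. The next lemma rests on the classical list of real $\Z/2$-graded division algebras (cf. \cite{Wa1}).

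\begin{LEM}\label{block}
Either $t(U)\leq2$, or $U\cong W^m$ with $W$ irreducible and $\J(W)\neq\emptyset$. In the second case the components can be numbered $p=0,\dots,m$ so that $J\mapsto -J$ acts by $p\mapsto m-p$.
\end{LEM}

\Proof Let $D=\operatorname{End}_{\hG}(W)\in\{\R,\Co,\mathbb H\}$, and let $m$ be the multiplicity of $W$. The group $GL_m(D)$ has at most two components, so $t(U)\leq2$ whenever it acts transitively on $\J(U)$. This happens if $W\not\cong W\otimes\varepsilon$, since then $J$ amounts to a twisted isomorphism from one isotypic component to the other.

Otherwise choose an invertible $e:W\to W$ with $ge=\varepsilon(g)eg$. It normalizes $D$, and $e^2\in D$. Multiplying $e$ by an element of $D$ and using the Skolem--Noether theorem, we arrange that $e^2=\pm1$, and that $e$ either centralizes $D$ or acts on $D=\Co$ by conjugation. If $e$ centralizes $D=\Co$ we take $e^2=-1$. Write $J=Me$ with $M\in M_m(D)$.

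If $e$ centralizes $D$ and $e^2=-1$, the equation is $M^2=1$, and the components are indexed by the dimension $p$ of the fixed space of $M$. In the other cases the equation describes a complex structure on $\R^m$ or on $\mathbb H^m$, or a real structure on $\Co^m$, or a quaternionic structure on $\Co^m$. Each of these is unique up to $GL_m(D)$.
\QED

If $U$ is a real plane, then $t(U)=2$ and $f(U)=0$: the components are the two orientations of $U$.

\begin{COR}\label{bound}
$c(\hP)\leq\frac12\bigl(\prod t(U)+\prod f(U)\bigr)\leq2^{n-1}$.
\end{COR}

\Proof A lift of $\sigma$ belongs to $N$ and acts by $J\mapsto-J$. The middle term counts the orbits of this involution on $\pi_0(\J)$. If $\dim_\R U=2d$, then $t(U)+f(U)\leq2^d$: this is an equality for $d=1$, and for $d\geq2$ the sum is at most $\max(4,d+2)$. Finally $\prod t+\prod f\leq\prod(t+f)\leq 2^n$.
\QED

\section{Real hyperelliptic threefolds}

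In this section we prove the following result. Together with Example \ref{five} it gives the case $n=3$ of Theorem \ref{B}.

\begin{TEO}\label{three}
If $n=3$, then $c(\hP)\leq2$.
\end{TEO}

By Lemma \ref{block}, the first bound of Corollary \ref{bound} exceeds $2$ in only two situations. In both, $V=V_0\oplus V_1\oplus V_2$ is a sum of invariant planes, on which $G$ acts by rotations, through characters $\chi_j$, and $\hG-G$ acts by reflections:
\begin{itemize}
\item[(A)] the three planes are the blocks;
\item[(B)] the blocks are $V_0$ and $V_1\oplus V_2$, the second has $t=3$, and $\chi_1=\chi_2^{\pm1}\neq1$.
\end{itemize}

\begin{DEF}
An element of $N$ is \emph{mixed} if its linear part preserves each $V_j$ and reverses the orientation of exactly one or exactly two of them.
\end{DEF}

In case (A) it suffices to find a mixed element. Indeed, together with $\sigma$ it generates a group of order $4$ acting freely on the $8$ components of $\J$. The affine maps which we write down will preserve volume and $\varepsilon$. So they belong to $N$ as soon as they conjugate a set of generators of $\hP$ into $\hP$.

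Put $\Lambda_j=\Lambda\cap V_j$ and, when this is a lattice, $E_j=V_j/\Lambda_j$. We shall constantly use the following description of the reflections of a plane lattice.

\begin{FACT}
Let $s$ be a linear reflection of $E=\Co/\Gamma$.
\begin{enumerate}
\item If $s$ is diagonalizable over $\Z$ (\emph{rectangular}), it acts trivially on $E[2]$, and the images of its eigenlines meet only in $0$.
\item Otherwise (\emph{rhombic}) it exchanges two basis vectors. It fixes exactly one nonzero point of $E[2]$, which lies on both eigenlines. Its $(\pm1)$-eigenvectors in $\Gamma$ are the elements of $(1\pm s)\Gamma$.
\item Let two reflections generate a finite group. If they agree on $E[2]$, they are equal up to sign. They have different types if and only if their product has order $4$. In that case they are $\bar z$ and $\pm i\bar z$ on $\Co/\Z[i]$, and the point $(1+i)/2$ lies on no eigenline of $\bar z$. If their product has order $3$ or $6$, both are rhombic.
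\end{enumerate}
\end{FACT}

Since $\Pi$ acts freely, $G$ is the union of the kernels of the $\chi_j$. So either one character is trivial or, by Scorza's theorem on groups covered by three proper subgroups, $G\cong(\Z/2)^2$ and the $\chi_j$ are its three nontrivial characters.

\begin{LEM}
If no $\chi_j$ is trivial, there is a mixed element.
\end{LEM}

\Proof Write $G=\{1,g_0,g_1,g_2\}$, with $g_j$ trivial on $V_j$. We let $\hP/\bigoplus\Lambda_j$ act on $\prod E_j$. The group $K=\Lambda/\bigoplus\Lambda_j$ meets each factor trivially. Applying $1+g_j$, we see that its projection $K_j$ lies in $E_j[2]$. A lift of $g_j$ acts on $E_j$ by a translation $a_j\in E_j[2]$, and $a_j\notin K_j$ by freeness. Hence $|K_j|\leq2$, and $K$ is central.

Choose origins so that $\Pi$ acts on each $E_j$ by maps $\pm z+v$ with $2v=0$. Let $S\in\hP-\Pi$ act on $E_j$ by $sz+b$. All commutators, and $S^2$, lie in $K$. Therefore $2b$, $(1+s)b$ and $(1-s)b$ lie in $K_j$.

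If $s$ is rectangular on $E_j$, one of $(1\pm s)b$ vanishes. Then $s$ or $-s$ commutes with the whole action on $E_j$, and applying it to $E_j$ alone gives a mixed element. If $K_j=0$, we apply $S$ to $E_j$ alone.

There remains the case where, for all $j$, $s$ is rhombic and $K_j=\{0,t_j\}$ with $t_j\ne0$. Then $(s-1)a_j=t_j$. Taking commutators with $S$ defines a homomorphism $c:G\to K$, and the $j$-th component of $c(g_j)$ is $t_j$. So $c$ is injective, and $K$ consists of $0$ and the three sums $t_j+t_l$. The $0$-th component of $c$ has kernel $\{1,g_l\}$ for some $l\neq0$.

Take $q\in E_l$ with $sq=q$ and $2q=t_l$. Act by $S$ on $E_0$, by translation by $q$ on $E_l$, and trivially on the third curve. This map commutes with $S$, with $K$ and with the lifts of $g_l$. It changes the other elements of $\Pi$ by $t_0+t_l\in K$. It is therefore a mixed element.
\QED

From now on $\chi_0=1$. This is automatic in case (B). In case (A) it holds after renumbering, and $\chi_1,\chi_2\neq1$ because $V^G$ is a single block.

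We write points as $(x,y,z_1,z_2)$, where $\hG-G$ acts on $V_0$ by $(x,-y)$. The group $\Pi$ acts on $V_0$ through a lattice of translations which is stable under this reflection. Hence $\hP$ acts on $x$ through a discrete group of translations $e(\gamma)$, and on $y$ through an infinite dihedral group. We introduce the following notation.
\begin{itemize}
\item $L\subset\Pi$ is the kernel of the action on $y$. The elements $S_0,S_1\in\hP-\Pi$ lift two generating reflections, and have linear parts $s_0,s_1$.
\item $F=L\cap\ker e$. The element $T\in L$ generates $L/F$, and $x$ is scaled so that $e(T)=1$.
\item $H_0\subset H$ are the groups of linear parts of $F\subset L$, and $h$ is the linear part of $T$. We write elements of $G$ as pairs $(\chi_1,\chi_2)$.
\item A vector $v\in V_1$ is \emph{$i$-normal} if $s_iv=-v$.
\end{itemize}
Thus $\hP=\langle F,T,S_0,S_1\rangle$ and $G=\langle H,s_0s_1\rangle$. From $[S_i,T]\in F$ we get $h^2\in H_0$. Each $S_i^2$ is a translation in $L$. If $h\notin H_0$, then $e(S_i^2)$ is even, so after multiplying $S_i$ by a power of $T$ we may assume:
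\begin{equation}\label{norm}
\text{if } h\notin H_0,\ \text{ then } e(S_0)=e(S_1)=0 .
\end{equation}
Since $F$ acts freely on $V_1\oplus V_2$, one of $\chi_1,\chi_2$ is trivial on $H_0$, say $\chi_1$.

\begin{LEM}\label{easy}
If $H=1$, or if $(-1,-1)\in hH_0$, then $N$ contains an element whose linear part reverses the orientation of $V_0$ and is $\pm1$ on $V_1\oplus V_2$.
\end{LEM}

\Proof Let $H=1$. On $V_1$ and on $V_2$ the $S_i$ act as glide reflections whose axes are not parallel, and we put the origin where the axes meet. Then $(-x,y,-z_1,-z_2)$ conjugates $S_0$, $S_1$ and every element of $L$ to its inverse.

In the second case we may take $h=(-1,-1)$. Then $T^2$ is the translation by $2$ along $x$, and $e(\hP)=\Z$ by (\ref{norm}). The map $(-x,y,z_1,z_2)$ conjugates $\gamma$ to $T^{-2e(\gamma)}\gamma$.
\QED

This settles case (B). There $H_0=1$ and $h=\pm(1,1)$, and the element just found leaves, together with $\sigma$, two orbits on the six components.

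In the cases not covered by Lemma \ref{easy}, some element of $H$ is trivial on exactly one of $V_1,V_2$. So $\Lambda_1$ and $\Lambda_2$ are lattices.

The group $F$ acts on $V_1$ through a lattice of translations $\Lambda'$, with kernel $\Lambda_2$ by freeness. The character $\chi_2$ induces a character $\psi$ of $\Lambda'$, of order $|H_0|$, which is $G$-invariant and is inverted by the $s_i$. The coinvariants of $\Lambda'$ under a rotation of order $2,3,4,6$ are $(\Z/2)^2,\Z/3,\Z/2,0$ respectively. So if $H_0\neq1$, then either $|H_0|=2$ and $\chi_1^4=1$, or $|H_0|=3$ and $\chi_1$ has order $3$.

Put $\zeta=(1,-1)$. Up to renumbering when $H_0=1$, three cases remain:
$$\text{(I) } H=\{1,\zeta\};\qquad \text{(II) } H_0=\{1,\zeta\},\ h=(\pm1,\pm i);\qquad \text{(III) } |H_0|=3 .$$

\begin{LEM}
In case {\rm (I)} there is a mixed element.
\end{LEM}

\Proof Choose $Z\in L$ with linear part $\zeta$, taking $Z\in F$ if $H_0=H$. We may assume that it acts on $V_1\oplus V_2$ by $(z_1+a,-z_2)$. Since $\chi_1\neq1$, the axes of $S_0$ and $S_1$ in $V_1$ meet, and we put the origin there.

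Let $K_2\subset E_2$ be the group of $V_2$-components of the translations in $L$. Applying $1-\zeta$ gives $K_2\subset E_2[2]$. Let $R_i\subset K_2$ be the group of $V_2$-components of those translations in $F$ whose $V_1$-component is $i$-normal. It is cyclic, so $|R_i|\leq2$, and it is $s_i$-invariant.

Let $S_i$ act on $E_2$ by $s_iz+b_i$. Then $S_i^2$ acts on $E_2$ as the translation by $u_i=(1+s_i)b_i\in K_2$. Taking commutators of $S_i$ with $Z$ and with the translations in $L$, we find
\begin{equation}\label{R}
2b_i\in R_i,\qquad (s_i-1)K_2\subset R_i .
\end{equation}

It suffices to find an affine automorphism $\phi$ of $E_2$ such that
\begin{itemize}
\item[$(*)$] $\phi$ commutes with $-1$ and with the translations in $K_2$, and $\phi S_i\phi^{-1}S_i$ is a translation in $R_i$ for $i=0,1$.
\end{itemize}
Indeed, $\Phi=(-x,y,p-z_1,\phi(z_2))$ then conjugates each element of $L$ to its inverse modulo $\Lambda_2$. Moreover $\Phi S_i\Phi^{-1}S_i$ is a translation with components $0$ in $V_0$, $(1-s_i)p$ in $V_1$, and an element of $R_i$ in $E_2$. As $p$ varies, $(1-s_0)p$ and $(1-s_1)p$ run independently through the $0$-normal and the $1$-normal vectors. So both translations lie in $F$ for a suitable $p$. The element $\Phi$ is mixed, whatever $\phi$ does to the orientation.

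{\bf The $s_i$ have the same type on $E_2$.} Suppose first that $s_1=\pm s_0$ on $V_2$ and that $s_0$ fixes $K_2$ pointwise. For $\phi=-s_0$ the translation in $(*)$ is $0$ or $2s_ib_i$, so $(*)$ holds by (\ref{R}). This covers the rectangular case.

In the rhombic case, $\phi=1$ works if $u_i\in R_i$ for both $i$. Suppose instead, say, that $u_0\notin R_0$. Then $u_0$ is the nonzero $2$-torsion point fixed by $s_0$, and $R_0=0$. By (\ref{R}), $K_2=\{0,u_0\}$. Hence $s_1$ also fixes $u_0$, so $s_1=\pm s_0$, and we are in the situation just treated.

{\bf The types are different.} Say $E_2=\Co/\Z[i]$, $s_0=\bar z$, $s_1=\pm i\bar z$, and put $t=(1+i)/2$. Then $u_1\in\{0,t\}$. If $u_0\in R_0$, the translation by $0$ or by $1/2$ satisfies $(*)$.

So let $u_0\notin R_0$. Then $u_0=1/2$. The point $2b_0\in R_0$ has real part $1/2$, so it equals $t$. Also $t=(s_1-1)u_0\in R_1$.

Let $K_0$ be the group of translations in $F$ modulo $\Lambda_1\oplus\Lambda_2$. It embeds equivariantly in $E_1[2]$ and in $E_2[2]$. It contains an element $(m,t)$, where $m$ lies on the $(-1)$-eigenlines of both $s_0$ and $s_1$. If $K_0$ had order $4$, then on $E_1$ too $s_0$ would be rectangular and $s_1$ rhombic, and $m$ would lie on no eigenline of $s_0$. Hence $K_0=\{0,(m,t)\}$, and $S_0^2\notin F$.

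By (\ref{norm}) we get $H_0=H$, so $Z\in F$ and $a\in E_1[2]$. From $[S_0,Z]\in K_0$ we obtain $(s_0-1)a=m$. Thus $s_0$ is rhombic on $E_1$, with fixed point $m$. As $m$ lies on an eigenline of $s_1$, the rotation $s_0s_1$ of $V_1$ does not have order $4$. Since $\chi_1^4=1$, we conclude that $s_1=-s_0$ on $V_1$.

Now consider
$$\Psi=(-x,\ y,\ s_1z_1+p,\ z_2+(1+i)/4).$$
It conjugates a translation $k\in L$ to $-s_0k$ modulo $\Lambda_2$, and it changes $Z$ by $(m,t)$. The maps $\Psi S_i\Psi^{-1}S_i$ are translations which are trivial on $V_0$, and their components in $E_2$ lie in $\{0,t\}=R_i$.

For $p=0$ their components in $V_1$ are $0$ for $i=0$, and the $V_1$-component $w$ of $S_1^2$ for $i=1$. Applying $s_0-1$ to $S_1^2$ gives $2w\in\Lambda_1$. So $w\in\{0,m\}$ in $E_1$, and $w$ is $1$-normal modulo $\Lambda_1$. As before, a suitable $p$ puts both translations in $F$. Then $\Psi$ is mixed.
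\QED

\begin{LEM}
In case {\rm (II)} there is a mixed element.
\end{LEM}

\Proof Here $E_2=\Co/\Z[i]$. Put $t=(1+i)/2$ and $h_1=\chi_1(h)$. By (\ref{norm}), $S_i^2\in F$. Define $Z_i=[S_i,T]$ if $h_1=1$, and $Z_i=S_i^{-2}[S_i,T]$ if $h_1=-1$. Then $Z_i\in F$ has linear part $\zeta$, and it acts on $V_1$ by an $i$-normal translation $a_i$.

Since $\psi$ is trivial on $(1-s_i)\Lambda'$, both $s_i$ are rectangular on $\Lambda'$. So $s_1=\pm s_0$ on $V_1$, and $\hG$ acts trivially on $\Lambda'/2\Lambda'$. The elements with linear part $\zeta$ generate $F$, and squaring them gives $2\Lambda'\subset\Lambda_1$. Hence $F$ is central modulo $\Lambda_1\oplus\Lambda_2$. We compute modulo this lattice.

Choose the origin so that $Z_0$ is $-z$ on $E_2$. Then every element of $\hP$ acts on $E_2$ with translation part in $E_2[2]$. It permutes $E_2[2]$ through the dihedral group $D$ of order $8$ consisting of the affine maps whose linear part fixes $t$. Squares and commutators in $D$ lie in the centre, which is generated by the translation by $t$. The image of $T$ is not central.

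{\bf Case $s_1=s_0$ on $V_1$.} Since $\chi_1\ne1$ we have $h_1=-1$, and we let $T$ act on $V_1$ by $-z_1$. If both $s_i$ are rhombic on $E_2$, the map $(x,y,z_1+a_0/2,\bar z_2)$ commutes with $F$ and multiplies $T,S_0,S_1$ by $Z_0$. So it is a mixed element.

Otherwise, say $s_0$ is rectangular on $E_2$. Then $S_0^2$ is trivial on $E_2$, hence trivial. Write $S_1^2=(w,u)$ with $w\in V_1$, $s_1w=w$ and $u\in\{0,t\}$. Conjugation by $(x,y,-s_0z_1,z_2)$ fixes $F$, $T$ and $S_0$, and changes $S_1$ by $(-w,0)$. If $u=0$, then $w\in\Lambda_1$ and we are done. If $u=t$, we compose with the translation by $(w/2,1/2)$. This fixes $F$ and $S_0$, changes $T$ by $(w,t)\in F$, and makes the change of $S_1$ equal to $(-w,t)\in F$.

{\bf Case $s_1=-s_0$ on $V_1$.} Now $Z_0$ and $Z_1$ generate $F$, and they are its only elements with linear part $\zeta$. The character $\psi$ is nontrivial on both eigenlines in $\Lambda'$, so the $V_1$-component of $S_i^2$ lies in $2\Lambda'$. Thus the $S_i$ are involutions, and they commute on $E_1$. We observe:
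\begin{itemize}
\item[$(**)$] either $Z_1$ is $-z+t$ on $E_2$, or $S_0$ and $S_1$ commute with $T$ in $D$.
\end{itemize}

Let $C$ be the action of $[S_0,S_1]$ on $E_2$. We claim that $C$ is $1$, $Z_0$ or $Z_1$. If the $s_i$ have the same type on $E_2$, then $C=1$, because involutions of $D$ with the same linear part commute. Otherwise $C$ is $-z$ or $-z+t$. In the last case $C=Z_1$ by $(**)$, since the centralizer of $T$ in $D$ is abelian.

Consider $\Theta=(x,y,S_0(z_1)+p,S_0(z_2))$. For $p=0$ it normalizes $L$, commutes with $S_0$, and changes $S_1$ only by $C$ on $E_2$. So it is a mixed element if $C=1$. If $h_1=1$ and $C=Z_1$, we take $p=a_1/2$: this translation commutes with $L$ and $S_0$, and now $S_1$ is multiplied by $Z_1$. If $h_1=1$ and $C=Z_0$, we exchange the indices.

Finally let $h_1=-1$ and $C\neq1$. On $E_2$ the element $T^2$ is $-z$ or $-z+t$, and we claim that it agrees with some $Z_i$. If not, $T$ has order $4$ in $D$ and, by $(**)$, commutes with the involutions $S_i$. These are then central in $D$, hence both rectangular, which gives $C=1$.

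For this $i$, the map $\Phi=(-x,y,S_i(z_1),z_2)$ commutes with $F,S_0,S_1$ and satisfies $\Phi T\Phi^{-1}T=Z_i$. It is a mixed element.
\QED

\begin{LEM}
In case {\rm (III)} there is a mixed element.
\end{LEM}

\Proof Put $\rho=e^{2\pi i/3}$. We have $\Lambda'\cong\Lambda_2\cong\Z[\rho]$, $\ker\psi=(1-\rho)\Lambda'$ and $\chi_1(h)=1$. The group $P=\hP/\Lambda_2$ acts faithfully on $V_0\oplus V_1$. We first adjust $T$ and the $S_i$ by elements of $F$.

The commutator $[S_0S_1,T]$ is a translation in $F$, so its $V_1$-component lies in $(1-\rho)\Lambda'$. Hence $T$ translates $V_1$ by an element of $\Lambda'$, and we may assume that $T$ is trivial on $V_1$. Then $T$ is central in $P$, and $\chi_2(h)=\pm1$.

The $s_i$ are rhombic on $\Lambda'$, so we may assume that the $S_i$ act on $V_1$ as reflections. The character $\psi$ has order $3$ on the $1$-normal vectors of $\Lambda'$, so we may also assume that $s_1=\pm s_0$ on $V_2$. Put the origin of $V_1$ where the two mirrors meet. Then $P=\Lambda'\rtimes\Delta$, where $\Delta=\langle T,S_0,S_1\rangle$ acts faithfully on $V_0$.

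The pair consisting of $P$ and its module $\Lambda_2$ has three commuting involutions:
$$\iota_1=(x\mapsto-x;\ 1),\qquad\iota_2=(z_1\mapsto-z_1;\ s_0),\qquad\iota_3=(1;\ -1).$$
For $q=0,1,2$ the groups $H^q(\Lambda',\Lambda_2)$ are $0,\Z/3,\Z/3$. For any action of $\Delta$ on $\Z/3$, the group $H^1(\Delta,\Z/3)=H^1(\Z^2,\Z/3)^{\Z/2}$ has order at most $3$. Indeed it vanishes unless $\Z^2$ acts trivially, and then $\Z/2$ acts on $H^1(\Z^2,\Z/3)$ with both eigenvalues. By the Hochschild--Serre sequence, $H^2(P,\Lambda_2)$ has order $1$, $3$ or $9$.

The group $(\Z/2)^3$ cannot act faithfully on such a group, and $\iota_3$ acts as $-1$. So some $\iota\in\langle\iota_1,\iota_2,\iota_3\rangle-\{1,\iota_3\}$ fixes the class of the extension $\hP$, and lifts to an automorphism of $\hP$. The corresponding element of $N$ permutes the blocks, preserves $V_2$, and induces $\iota$ on $V/V_2$. So it preserves each $V_j$, and the orientation of $V_1$. It reverses that of $V_0$ if $\iota$ involves $\iota_1$, and that of $V_2$ if $\iota$ involves $\iota_2$. It is therefore mixed.
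\QED

Theorem \ref{three} is proved.

\section{Moduli spaces with the maximal number of components}

In both constructions of this section $V$ is a sum of $n$ blocks which are planes, so that $\J$ has $2^n$ components. We show that every element of $N$ preserves each block, and either preserves all their orientations or reverses them all. Then $c(\hP)=2^{n-1}$.

\begin{PROP}
For every $n\geq4$ there is a real hyperelliptic manifold of dimension $n$ with $c(\hP)=2^{n-1}$.
\end{PROP}

\Proof Let $\rho=e^{2\pi i/3}$, $E=\Co/\Z[\rho]$ and $t=(1-\rho)/3$. The point $t$ is fixed by $\rho$ and by $z\mapsto-\bar z$. For $m=n-4$, let $A$ be the quotient of $\R[\xi]/(\xi^{2m}+1)\cong\Co^m$ by $\Z[\xi]/(\xi^{2m}+1)$; if $m=0$, let $A$ be a point. On $\Co\times E^3\times A$, with coordinates $(z_0,z_1,z_2,z_3,w)$, consider
$$\begin{array}{rcllllll}
\alpha&=&(z_0+1,&z_1+t,&z_2,&z_3,&w),\\
\beta&=&(z_0+i,&\rho z_1,&z_2+1/3,&\rho z_3,&\xi w),\\
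\gamma&=&(z_0,&z_1+1/3,&\rho z_2,&\rho z_3,&w),\\
\sigma&=&(\bar z_0,&-\bar z_1,&-\bar z_2,&-\bar z_3,&\bar w).
\end{array}$$
The commutator $\kappa=[\beta,\gamma]$ is the translation of $(z_1,z_2)$ by $(-t,t)$. The elements $\alpha$ and $\kappa$ are central, $\gamma^3=\kappa^3=1$, and $\sigma$ conjugates $\beta$ and $\gamma$ to their inverses.

A nontrivial element $\alpha^a\beta^b\gamma^c\kappa^d$ either translates $z_0$, or translates $z_1$ by $c/3-dt\neq0$. So the quotient by $\langle\alpha,\beta,\gamma\rangle$ is a real hyperelliptic manifold. The eigenvalues of $\xi$ on $\Co^m$ have order divisible by $4$, and are pairwise distinct and non conjugate. Hence the blocks are the $n$ coordinate lines. We call the first four $V_0,\dots,V_3$.

Let $\Phi\in N$, and let $\theta$ be conjugation by $\Phi$. On $V_0$ the linear part of $\Phi$ preserves $\Z[i]$ and commutes with conjugation. Composing with $\sigma$ if necessary, we may assume that it is $x+iy\mapsto\delta x+iy$ with $\delta=\pm1$. Let $F$ be the group of lifts of $\langle\gamma,\kappa\rangle$, that is, the kernel of the action on $V_0$. Then
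$$\theta(F)=F,\qquad\theta(\beta)\in\beta F,\qquad\theta(\alpha)\in\alpha^\delta F.$$

On the sum of the blocks where $\gamma$ has trivial linear part, the linear parts of $\Phi$ and $\beta$ commute. So $\Phi$ preserves $V_1$ and each $w$-line, and is holomorphic on them.

It cannot exchange $V_2$ and $V_3$, because $\Lambda\cap(V_1\oplus V_3)$ is the sum of its intersections with the two blocks, while $\Lambda\cap(V_1\oplus V_2)$, which contains $\kappa$, is not. Looking at $V_2$, we see that $\theta(\beta)$ has the same linear part as $\beta$. Hence $\Phi$ is holomorphic on $V_3$. It follows that $\theta(\gamma)$ has the same linear part as $\gamma$, and so $\Phi$ is holomorphic on $V_2$.

On $V_1$ the linear part of $\Phi$ is a unit $u\in\Z[\rho]$. From $\theta(\gamma)\in\gamma\langle\kappa\rangle$ we get $u\equiv1\pmod{1-\rho}$, so $ut=t$. Therefore $\theta(\alpha)$ translates $(z_1,z_2)$ by $(t,0)$. On the other hand $\theta(\alpha)=\alpha^\delta\kappa^d$ for some $d$, and this translates by $((\delta-d)t,dt)$. We conclude that $\delta=1$, and $\Phi$ preserves all the orientations.
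\QED

This completes the proof of Theorem \ref{B}. For Theorem \ref{C} we need a large set of characters with no symmetries.

\begin{LEM}\label{sigma}
For every sufficiently large $n$ there are a field $\F$ with $2^k$ elements, $k\geq2$, and a set $\Sigma\subset\F-\{0\}$ with $n$ elements such that:
\begin{enumerate}
\item every affine $\F_2$-subspace of codimension $2$ not through $0$ contains more than $3\cdot2^{k/2}$ points of $\Sigma$;
\item the identity is the only $\F_2$-linear automorphism of $\F$ which preserves $\Sigma$.
\end{enumerate}
\end{LEM}

\Proof Take $k$ with $2^{k-2}\leq n<2^{k-1}$, and choose $\Sigma$ uniformly at random. There are at most $4^k$ subspaces as in (1), and each contains on average at least $2^{k-4}$ points of $\Sigma$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, the count falls below its mean by $r$ or more with probability at most $\exp(-2r^2/n)$. With $r=2^{k-5}$ we see that (1) holds with probability tending to $1$.

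A nontrivial linear automorphism fixes at most half of the vectors, so it has at most $\frac34 2^k$ orbits. Hence at most $2^{k^2+\frac34 2^k}$ sets violate (2). For large $k$ the number of choices of $\Sigma$ is at least $\binom{2^k-1}{2^{k-2}}\geq2^{\frac45 2^k}$. So (2) also holds with probability tending to $1$.
\QED

\noindent{\bf Proof of Theorem \ref{C}.} Let $\Tr:\F\to\F_2$ be the trace, and fix $\lambda\in\F-\F_2$. Put $E=\Co/\Z[i]$ and $t=(1+i)/2$. The additive group $\F^2$ acts on $E^\Sigma$ by
$$\gamma_{p,q}(z)_j=(-1)^{\Tr(pj)}z_j+\Tr(\lambda pj)\tfrac12+\Tr(qj)\,t\qquad(j\in\Sigma).$$
If $p\neq0$, condition (1) of Lemma \ref{sigma} gives $j\in\Sigma$ with $\Tr(pj)=0$ and $\Tr(\lambda pj)=1$. Then $\gamma_{p,q}$ translates $z_j$ nontrivially. If $p=0\neq q$, it translates at least two coordinates nontrivially. So the action is free, and $X=E^\Sigma/\F^2$ is a projective hyperelliptic manifold. Moreover $\Lambda$ meets each coordinate line $V_j$ in $\Z[i]$.

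For $\eta\in\{\pm1\}^\Sigma$ put $\sigma_\eta(z)_j=\eta_j\,i\bar z_j$. Since $\sigma_\eta\gamma_{p,q}\sigma_\eta=\gamma_{p,q+\lambda p}$, this defines a real structure on $X$. Let $\sigma$ be the one with all $\eta_j=1$.

Conjugating the coordinates with $\eta_j=-1$ commutes with the action and carries $\sigma$ to $\sigma_\eta$. So all these real structures are conjugate by diffeomorphisms. The blocks are the lines $V_j$, and the varieties $(X,\sigma_\eta)$ represent the $2^n$ components of $\J$ for the group of $(X,\sigma)$.

Let $\Phi\in N$. It permutes the characters $j\in\Sigma$ of $G\cong\F$ by a linear automorphism, which is trivial by (2). So $\Phi$ acts on $E^\Sigma$ by $z_j\mapsto m_jz_j+c_j$, with $m_j\in GL_2(\Z)$.

We have $\Phi\sigma\Phi^{-1}=\gamma_{p,q}\sigma$ for some $p,q$. This is an involution and its square is $\gamma_{0,\lambda p}$, so $p=0$. Thus $m_j$ commutes with $i\bar z$, and is either $\pm z$ or $\pm i\bar z$. Put $\delta_j=0$ in the first case and $\delta_j=1$ in the second. We must show that $\delta_j$ does not depend on $j$.

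There is an $\F_2$-linear map $B$ with $\Phi\gamma_{p,0}\Phi^{-1}=\gamma_{p,Bp}$. In the $j$-th coordinate this reads
$$\delta_j\Tr(\lambda pj)\,t+\Tr(pj)\,2c_j=\Tr((Bp)j)\,t .$$
Hence $2c_j=e_jt$ with $e_j\in\F_2$, and the adjoint $B^*$ for the trace form satisfies $B^*j=(\delta_j\lambda+e_j)j$. So $\Sigma$ is covered by the four subspaces $\ker(B^*-\mu)$, where $\mu\in\{0,1,\lambda,\lambda+1\}$.

These subspaces meet pairwise in $0$, so all but a largest one have dimension at most $k/2$. If the largest lay in a hyperplane, at most $3\cdot2^{k/2}$ points of $\Sigma$ would lie outside that hyperplane, contrary to (1). Thus $B^*$ is multiplication by a single $\mu$, and $\delta_j$ is constant.
\QED

\section{Real surfaces with $\chi(\mathcal O)=0$}

Let $S$ be a minimal K\"ahler surface with $\chi(\mathcal O_S)=0$. If its Kodaira dimension is $0$, it is flat. If it is $1$, a finite unramified cover of $S$ is a principal elliptic bundle $Y\to C$ over a curve of genus $g\geq2$, with $q(Y)=g+1$ (see \cite{FM}, \cite{Wa2}). We need a real version of the known geometrization of such surfaces \cite{Wa2}. Let $\mathcal H$ be the upper half plane.

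\begin{LEM}\label{geom}
Let $(S,\sigma)$ be real, with $S$ as above of Kodaira dimension $1$. Then its universal cover is biholomorphic to $\mathcal H\times\Co$ in such a way that $\hP\subset \operatorname{Isom}(\mathcal H)\times \operatorname{Isom}(\Co)$.
\end{LEM}

\Proof Passing to a further cover, we may assume that $\pi_1(Y)$ is normal in $\hP$. The finite quotient acts on $Y$, and preserves the fibration, which is canonical. It acts on $H^0(\Omega^1_Y)$ by linear and antilinear maps, and by averaging we find an invariant line $\Co\eta$ complementary to $H^0(\Omega^1_C)$.

The form $\eta$ is nonzero on the fibres. So the projection to $\mathcal H$ and the function $w=\int\eta$ identify the universal cover with $\mathcal H\times\Co$. Each element of $\hP$ acts on $\mathcal H$ by an isometry, and sends $w$ to $aw+b$ or to $a\bar w+b$, with constants $a,b$ and $|a|=1$.
\QED

\begin{PROP}\label{min}
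Let $(S,\sigma)$, $(S',\sigma')$ be minimal surfaces as in Theorem \ref{D}. Let $\varphi:\hP\to\hP'$ be an isomorphism of orbifold fundamental groups which sends $[S]\in H_4(\Pi)$ to $[S']$. Then, up to an inner automorphism of $\hP$, $\varphi$ is induced by a real deformation from $S$ to $S'$.
\end{PROP}

\Proof The two surfaces have the same Kodaira dimension, since it is $0$ exactly when $\Pi$ is virtually abelian.

{\bf Kodaira dimension $0$} (cf. the treatment of abelian surfaces in \cite{DIK1}). Through $\varphi$, the surfaces correspond to structures $J,J'\in\J$ which induce the same orientation. As in section 1, we deform them until they are orthogonal for one invariant scalar product. The orthogonal complex structures with a given orientation form the sphere in the space of self-dual $2$-forms, and those in $\J$ form the sphere of a linear subspace. So $J$ is joined in $\J$ to $J'$ or to $-J'$. In the second case we compose with $\sigma'$.

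{\bf Kodaira dimension $1$.} Lemma \ref{geom} gives an extension $1\to\Lambda\to\hP\to\Delta\to1$, where $\Lambda$ is a lattice of translations of $\Co$, and $\Delta$ is a discrete cocompact subgroup of $\operatorname{Isom}(\mathcal H)$. The group $\Lambda$ is the largest abelian normal subgroup, so $\varphi$ respects this extension.

We thus have two discrete cocompact embeddings of $\Delta$ in $\operatorname{Isom}(\mathcal H)$. Modulo conjugation in $\operatorname{Isom}(\mathcal H)$, such embeddings form a cell \cite{MS}. So we can join the first to a conjugate of the second.

We also have two affine actions of $\hP$ on $\Lambda\otimes\R$. They have the same linear part and agree on $\Lambda$. We interpolate linearly between their translation parts, and between their invariant scalar products.

The result is a path of proper cocompact actions of $\hP$ on $\mathcal H\times(\Lambda\otimes\R)$. The subgroup $\Pi$ is torsion free, so it acts freely. Keeping the orientations of the two factors fixed, we get a real deformation of $S$. It ends at $S'$, with the complex structure possibly conjugated on each factor. Since $\varphi$ preserves the fundamental class, either no factor or both factors are conjugated. In the second case we again compose with $\sigma'$.
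\QED

\noindent{\bf Proof of Theorem \ref{D}.} A deformation gives an orientation preserving equivariant diffeomorphism. For the converse, let $f:S\to S'$ be an orientation preserving equivariant homeomorphism.

We begin with the usual reduction to minimal models (cf. \cite{DK}). The minimal model $S_0$ of $S$ is unique, hence real. The surface $S$ is obtained from it by successive blow ups of real points and of conjugate pairs. Moving the centres, we may assume that they are distinct points of $S_0$. Real centres move freely in their component of $S_0(\R)$, and the others move freely in the connected set $S_0-S_0(\R)$. So it suffices to find a deformation from $S_0$ to $S_0'$ which matches the number of centres on each real component, and the total number of centres.

We have $\pi_0(S(\R))=\pi_0(S_0(\R))$. The components of $S_0(\R)$ are flat surfaces, by Lemma \ref{geom} in Kodaira dimension $1$. So the number of centres belonging to a component of $S(\R)$ is minus its Euler number. The total number of centres is the Euler number of $S$. Hence $f$ matches all these numbers.

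Blowing up does not change $\hP$, and $S\to S_0$ has degree one. So Proposition \ref{min} applies to $\varphi=f_*$. It remains to see that the deformation which it provides induces the same bijection on real components as $f$.

To a real component associate the $\Pi$-conjugacy class of those involutions in $\hP$ which fix a point above it. This assignment is injective, because the fixed set of an isometry of $\Co^2$ or of $\mathcal H\times\Co$ is connected. Each such class is stable under all inner automorphisms of $\hP$, since its elements lie outside $\Pi$ and commute with themselves. Both bijections are therefore determined by $\varphi$, and they coincide.

Finally, we discuss orientations. If $S$ is not minimal its signature is negative, while that of $S'$ is not positive. So every homeomorphism preserves orientation. If $S$ is minimal of Kodaira dimension $0$, we use the case $n=2$ of Theorem \ref{B}.
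\QED

\end{document}
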